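\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tp}[1]{{}^{t}\!{#1}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bW}{\overline W}
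\newcommand{\bK}{\overline K}
\newcommand{\bR}{\overline R}

\begin{document}
\title[Integral matrices and real structures]{Integral matrices and the count of ordinary Abelian varieties with real structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{}
Complex conjugation acts on the moduli space of principally polarized complex Abelian varieties with level $N$ structure. When $4\mid N$, Goresky and Tai \cite{GT1} showed that the fixed points parametrize varieties with an anti-holomorphic involution, and that they form finitely many copies of a locally symmetric space for $\GL_n(\RR)$. The points of the moduli space over a finite field are counted by a formula of Kottwitz \cite{K2}, which is a sum of orbital integrals on $\GSp_{2n}$.

\subsection{}
In \cite{GT2} Goresky and Tai join these two pictures. By Deligne \cite{De} and Howe \cite{Ho}, a polarized ordinary Abelian variety over $k=\FF_q$ amounts to a symplectic lattice $T$ with operators $F$ and $V$. A real structure is an anti-symplectic involution of $T$ that exchanges $F$ and $V$. The main theorem \cite[Theorem 14.5]{GT2} says that, for even $N$, the principally polarized varieties with real structure and level $N$ structure are finite in number. It expresses this number as a sum of orbital integrals on $\GL_1\times\GL_n$ in two ways, the second having a twisted integral at the characteristic $p$. The work later appeared, reorganized, in \cite{GT3,GT4}.

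We give a short proof of the finiteness and of both formulas. The statement is Theorem \ref{thm-main}.

\subsection{}
The proof in \cite{GT2} classifies the objects up to $\overline\QQ$-isogeny, then up to $\QQ$-isogeny, and then counts ad\`elic lattices one cohomology class at a time. Finiteness comes from a theorem of Borel on closed orbits. The twisted formula uses an involution of the Witt vectors of $\bar k$, built from a compatible system of normal integral bases, and a study of the polarized Dieudonn\'e module.

These steps can be avoided. An even level structure makes the involution trivial modulo $2$, so $T$ splits over $\ZZ$ into its two eigenlattices. The objects are then integral matrices of an explicit shape, up to $\GL_n(\ZZ)$-conjugacy, each decorated by an element of one fixed finite group. Grouping the matrices into rational conjugacy classes gives the first formula. At $p$, every lattice to be counted is a module over $\ZZ_p[F,V]$. After extension of scalars, the involutions that occur in the two integrals differ by a unit of this ring, so the two integrals count the same lattices.

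\subsection{}\label{subsec-corrections}
The formulas printed in \cite{GT2} are not correct if read literally. Theorem \ref{thm-main} keeps the hypotheses and makes the following four repairs. Appendix \ref{app} shows that each is needed.
\begin{enumerate}
\item The symmetric matrices $C$ in the inner sum are taken up to positive rational multiples as well as up to congruence.
\item With the Haar measure and the level structures of \cite{GT2}, there is a factor $1/\varphi(N)$, where $\varphi$ is Euler's function.
\item At $p$ we use the double coset functions $f_p$ and $\phi_p$ of \cite[Theorem 14.2]{GT2}. They are rewritten in \cite[\S7.6, \S13]{GT2} as characteristic functions of maximal compact subgroups, and this rewriting is not valid.
\item For $N=2$ each object is weighted by the inverse of its number of automorphisms.
\end{enumerate}
These remarks refer to the preprint of January 2017. We make no claim about the normalizations in the journal versions.

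\subsection{}
The definitions, the block form in \S\ref{subsec-pairs}, the element $\delta$, and the plan of matching lattices at $p$ are due to Goresky and Tai. Lemma \ref{lem-split} is the easiest case of Comessatti's lemma; see \cite{Si} and \cite[Appendix D]{GT2}. Lemma \ref{lem-H1} is a variant of \cite[Lemma 4.2]{GT1}, and this use of nonabelian cohomology goes back to Rohlfs \cite{Ro}. Proposition \ref{prop-unfold} is the usual unfolding of an orbital integral. Comparing fixed points of commuting operators over $W(\bar k)$ is the method of Kottwitz \cite{K1}. Our contribution is to pass to integral matrices at the outset, and to replace the involution of the Witt vectors by condition (P2) of Definition \ref{def-adm}.

No result of \cite{GT1,GT2,GT3,GT4} is assumed. We use classical theorems of Hermite, Minkowski and Lang, and the Cartan decomposition. Each is stated where it is applied.

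\section{Deligne modules}

\subsection{}\label{subsec-deligne}
Fix $n\ge1$ and $k=\FF_q$, where $q=p^a$. A \emph{Deligne module} is a free Abelian group $T$ of rank $2n$ with a semisimple endomorphism $F$ such that the complex eigenvalues of $F$ have absolute value $\sqrt q$, the operator $V=qF^{-1}$ preserves $T$, and $\det(F+V)$ is prime to $p$. The last condition is ordinarity. It says that exactly one member of each conjugate pair $\pi,q/\pi$ of eigenvalues is a $p$-adic unit, and it excludes real eigenvalues.

Fix an embedding $W(\bar k)\to\CC$. It determines a $p$-adic valuation on $\overline\QQ\subset\CC$. Let $\Phi$ be the set of algebraic numbers of positive valuation. Since $\QQ[F]$ is a product of CM fields, there is a polynomial $g\in\ZZ[x]$, depending only on the characteristic polynomial of $F$, such that $g(\pi)$ is positive imaginary for every eigenvalue $\pi\in\Phi$. Put $\iota=g(F)$, so that $g(V)=-\iota$. A \emph{principal polarization} is a unimodular alternating form $\omega$ on $T$ such that $\omega(Fx,y)=\omega(x,Vy)$ and the symmetric form
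\[ Q(x,y)=\omega(x,\iota y)\]
is positive definite. The choice of $g$ does not affect this condition.

By \cite{De,Ho}, the category of triples $(T,F,\omega)$ is equivalent to that of principally polarized ordinary Abelian varieties of dimension $n$ over $k$. This equivalence serves only as a dictionary.

\subsection{}
Let $\omega_0$ be the alternating form with matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, let $G=\GSp_{2n}$ be its group of similitudes, and let $\tau_0=\diag(-I,I)$. Over a ring in which $2$ is not a zero divisor, the centralizer of $\tau_0$ in $G$ is
\[ H=\left\{\diag(\lambda X,\tp X^{-1})\right\}\cong\GL_1\times\GL_n .\]
Here $\lambda$ is the multiplier. We identify $\GL_n$ with the subgroup $\lambda=1$.

\begin{defn}
A \emph{real structure} on $(T,F,\omega)$ is an involution $\tau$ of $T$ with $\tau F\tau=V$ and $\omega(\tau x,\tau y)=-\omega(x,y)$. Let $p\nmid N$. A \emph{level $N$ structure}, defined only when $F\equiv I\pmod N$, is an isomorphism $\beta:T/NT\to(\ZZ/N)^{2n}$ that carries $\omega$ and $\tau$ to $\omega_0$ and $\tau_0$ modulo $N$. We call $(T,F,\omega,\tau,\beta)$ a \emph{real module of level $N$}. Isomorphisms preserve all of the data.
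\end{defn}

\begin{thm}\label{thm-finite}
For every $N$ prime to $p$ there are finitely many isomorphism classes of real modules of level $N$. Their automorphism groups are finite, and are trivial if $N\ge3$.
\end{thm}

\begin{proof}
The characteristic polynomial of $F$ has bounded integer coefficients, so we may fix it, and with it $g$. Then $Q$ is a positive definite integral form of fixed rank and fixed determinant $|\det g(F)|$. By Hermite's theorem such forms fall into finitely many isometry classes \cite[Ch.~9]{Ca}, so we may fix $(T,Q)$. Now
\[ Q(Fx,Fy)=qQ(x,y),\qquad Q(\tau x,\tau y)=Q(x,y),\]
the second because $\tau\iota\tau=-\iota$. This leaves finitely many choices of $F$ and $\tau$. The form $\omega$ is determined by $Q$ and $F$, and there are finitely many $\beta$.

An automorphism preserves $Q$, so the automorphism group is finite. It acts trivially on $T/NT$. By Minkowski's lemma \cite{Mi}, an integral matrix of finite order that is congruent to $I$ modulo $N\ge3$ equals $I$.
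\end{proof}

From now on $N$ is even and prime to $p$. In particular $p$ is odd.

\section{$q$-inversive matrices}

\begin{lem}\label{lem-split}
Let $\cO$ be $\ZZ$ or $\ZZ_\ell$. Let $T$ be a free $\cO$-module of rank $2n$ with a unimodular alternating form $\omega$ and an involution $\tau$ of multiplier $-1$. If $(\tau-I)T\subset2T$, then $(T,\omega,\tau)\cong(\cO^{2n},\omega_0,\tau_0)$.
\end{lem}

\begin{proof}
The projections $(I\pm\tau)/2$ preserve $T$, so $T=T^-\oplus T^+$ is the sum of the eigenlattices. Each is isotropic, so $\omega$ identifies $T^+$ with the dual of $T^-$. Take a basis of $T^-$, followed by the dual basis of $T^+$.
\end{proof}

\subsection{}\label{subsec-pairs}
Write $y^*$ for the adjoint of a matrix $y$ with respect to $\omega_0$. Call $\gamma$ \emph{$q$-inversive} if $\gamma^*=\tau_0\gamma\tau_0=q\gamma^{-1}$. Since
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)^*=\left(\begin{smallmatrix}\tp D&-\tp B\\-\tp C&\tp A\end{smallmatrix}\right)$,
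this means that $\gamma=\left(\begin{smallmatrix}A&B\\C&\tp A\end{smallmatrix}\right)$ with $B$ and $C$ symmetric and
\begin{equation}\label{eqn-blocks}
A^2-BC=qI,\qquad AB=B\,\tp A,\qquad \tp A\,C=CA.
\end{equation}
In that case $\gamma+\gamma^*=\diag(2A,2\,\tp A)$.

Let $\cV$ be the set of matrices
\[ \gamma(A,C)=\begin{pmatrix}A&(A^2-qI)C^{-1}\\ C&\tp A\end{pmatrix},\]
where $A$ and $C$ are rational $n\times n$ matrices subject to three conditions.
\begin{itemize}
\item[(V1)] $A$ is semisimple. Its characteristic polynomial lies in $\ZZ[x]$, has constant term prime to $p$, and has only real roots $b$, with $|b|<\sqrt q$.
\item[(V2)] $C$ is symmetric and nonsingular, and $\tp A\,C=CA$.
\item[(V3)] For each root $b$, the form $s(b)C$ is positive definite on $\ker(A-b)\subset\RR^n$. Here $s(b)=\pm1$ is the sign for which $b+s(b)i\sqrt{q-b^2}\in\Phi$.
\end{itemize}
The sign is well defined because $2b$ is a $p$-adic unit.

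\begin{lem}\label{lem-V}
Each $\gamma\in\cV$ is semisimple and $q$-inversive, exactly $n$ of its eigenvalues are $p$-adic units, and the form $\omega_0(x,g(\gamma)y)$ is positive definite. If $\gamma$ is an integral matrix, then $(\ZZ^{2n},\gamma,\omega_0,\tau_0)$ is a principally polarized Deligne module with real structure if and only if $\gamma\in\cV$.
\end{lem}

\begin{proof}
Assume (V1) and (V2). Then $B=(A^2-qI)C^{-1}$ is symmetric and \eqref{eqn-blocks} holds, so $\gamma=\gamma(A,C)$ is $q$-inversive. The space $\RR^{2n}$ is the $\omega_0$-orthogonal sum of the eigenspaces
\[ E_b=\ker(\gamma+\gamma^*-2b)=\ker(A-b)\oplus C\ker(A-b).\]
On $E_b$ we have $\gamma^2-2b\gamma+q=0$. So $\gamma$ is semisimple, with eigenvalues $b\pm i\sqrt{q-b^2}$, one of each pair being a unit. Identify $\RR[\gamma|E_b]$ with $\CC$ by sending $\gamma$ to the eigenvalue in $\Phi$. This shows that $g(\gamma)$ is a positive multiple of $s(b)(\gamma-\gamma^*)$ on $E_b$. For $w=(v,Cv')\in E_b$ we compute
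\[ \omega_0\bigl(w,(\gamma-\gamma^*)w\bigr)=2\,\tp v\,Cv+2(q-b^2)\,\tp v'\,Cv' .\]
Hence positivity is equivalent to (V3). This proves the first assertion. It also gives the ``if'' part of the second, since $q\gamma^{-1}=\tau_0\gamma\tau_0$ is integral when $\gamma$ is.

Conversely, suppose that $(\ZZ^{2n},\gamma,\omega_0,\tau_0)$ is such a module. Then $\gamma$ is $q$-inversive, and $F+V=\diag(2A,2\,\tp A)$ gives (V1). So $BC=A^2-qI$ is nonsingular, which gives (V2) and $\gamma=\gamma(A,C)$. Positivity gives (V3).
\end{proof}

Since (V3) is equivalent to positivity, it is the signature condition of \cite{GT2}.

\subsection{}\label{subsec-conj}
Conjugation by $\diag(\lambda X,\tp X^{-1})\in H(\QQ)$ acts by
\begin{equation}\label{eqn-conj}
\gamma(A,C)\longmapsto\gamma\bigl(XAX^{-1},\ \lambda^{-1}\,\tp X^{-1}CX^{-1}\bigr).
\end{equation}
So $\cV$ is preserved by the subgroup $H^+\subset H(\QQ)$ defined by $\lambda>0$. For $\gamma\in\cV$ let $S_\gamma$ be the centralizer of $\gamma$ in $H$. By (V3), $S_\gamma(\QQ)\subset H^+$. Over $\overline\QQ$ the group $S_\gamma$ is generated by the scalars and the orthogonal groups of $C$ on the eigenspaces of $A$. It is therefore reductive, and its local and ad\`elic groups of points are unimodular. The centralizer $\Gamma_\gamma$ of $\gamma$ in $\GL_n(\ZZ)$ is finite, because it preserves the definite form of Lemma \ref{lem-V}.

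\section{Counting integral matrices}

\subsection{}
Let $\cM$ be the set of integral $\gamma\in\cV$ with $\gamma\equiv I\pmod N$. Let $\cZ_N$ be the centralizer of $\tau_0$ in $\Sp_{2n}(\ZZ/N)$. Let $\mu$ be the sum of $1/|\mathrm{Aut}|$ over the isomorphism classes of real modules of level $N$.

\begin{prop}\label{prop-mass}
The set $\cM$ consists of finitely many $\GL_n(\ZZ)$-conjugacy classes, and
\[ \mu=|\cZ_N|\sum_{\gamma\in\GL_n(\ZZ)\backslash\cM}\frac1{|\Gamma_\gamma|}.\]
\end{prop}

\begin{proof}
Since $N$ is even and $\tau_0\equiv I\pmod2$, a level structure forces $\tau\equiv I\pmod 2$. By Lemmas \ref{lem-split} and \ref{lem-V}, the real modules of level $N$ are, up to isomorphism, exactly the
\[ (\ZZ^{2n},\gamma,\omega_0,\tau_0,\beta),\qquad \gamma\in\cM,\quad\beta\in\cZ_N .\]
An isomorphism between two of these is an element $X\in\GL_n(\ZZ)$, acting by $(\gamma,\beta)\mapsto(X\gamma X^{-1},\beta X^{-1})$. So the isomorphism classes over a given class of $\gamma$ are the orbits of $\Gamma_\gamma$ on $\cZ_N$. Their weighted number is $|\cZ_N|/|\Gamma_\gamma|$. The sum is finite by Theorem \ref{thm-finite}.
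\end{proof}

Let $\widehat K^0_N$ be the kernel of $\Sp_{2n}(\Zh)\to\Sp_{2n}(\ZZ/N)$. Put $\widehat H^1=H^1(\langle\tau_0\rangle,\widehat K^0_N)$, where $\tau_0$ acts by conjugation.

\begin{lem}\label{lem-H1}
$|\cZ_N|=|\widehat H^1|\cdot|\GL_n(\ZZ/N)|$.
\end{lem}

\begin{proof}
Sending a cocycle $t$ to $t\tau_0$ identifies $\widehat H^1$ with the set of $\widehat K^0_N$-conjugacy classes of involutions in $\widehat K^0_N\tau_0$. By Lemma \ref{lem-split}, applied at each prime, such an involution is $y^{-1}\tau_0y$ for some $y\in\Sp_{2n}(\Zh)$. The element $y$ is unique up to left multiplication by $\GL_n(\Zh)$. The condition $y^{-1}\tau_0y\in\widehat K^0_N\tau_0$ says that $y$ reduces into $\cZ_N$, and conjugating the involution multiplies $y$ on the right. Reduction modulo $N$ is surjective on $\Sp_{2n}(\Zh)$ and on $\GL_n(\Zh)$. Hence $\widehat H^1\cong\GL_n(\ZZ/N)\backslash\cZ_N$.
\end{proof}

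\subsection{Test functions and measures}\label{subsec-test}
Let $W=W(k)$, with fraction field $K$. We use the following characteristic functions:
\begin{align*}
\chi^p&\ \text{ of }\ \ker\bigl(G(\Zh^p)\to G(\ZZ/N)\bigr)\subset G(\Af^p),\\
f_p&\ \text{ of }\ G(\ZZ_p)\diag(I,qI)\,G(\ZZ_p)\subset G(\QQ_p),\\
\phi_p&\ \text{ of }\ G(W)\diag(I,pI)\,G(W)\subset G(K).
\end{align*}
The product $f=\chi^pf_p$ on $G(\Af)$ is invariant under conjugation by $G(\Zh)$. Normalize the Haar measures on $H(\Af^p)$, $H(\QQ_p)$ and $H(K)$ so that the level $N$ subgroup of $H(\Zh^p)$, the group $H(\ZZ_p)$ and the group $H(W)$ have volume one. Then
\begin{equation}\label{eqn-vol}
\vol H(\Zh)=\varphi(N)\,|\GL_n(\ZZ/N)|.
\end{equation}
The Haar measures on centralizers are arbitrary, and discrete groups carry counting measure. A product with a vanishing integral as a factor is read as zero.

\begin{lem}\label{lem-cartan}
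If $y\in G(\QQ_p)$ is conjugate to an element of $\cV$, then $f_p(y)=1$ exactly when $y$ is integral. If $y\in G(K)$ has multiplier of valuation $1$, then $\phi_p(y)=1$ exactly when $y$ is integral. In particular, for $\gamma\in\cV$ we have $f(\gamma)=1$ if and only if $\gamma\in\cM$.
\end{lem}

\begin{proof}
Let $m$ be the valuation of the multiplier of $y$. By the Cartan decomposition \cite[\S3.3.3]{Ti}, the double coset of $y$ contains a matrix
\[\diag(p^{r_1},\dots,p^{r_n},p^{m-r_1},\dots,p^{m-r_n}),\qquad r_i\le m/2 .\]
Suppose $y$ is integral, so that all $r_i\ge0$. If $m=1$, then all $r_i=0$. In the first case $y$ has $n$ unit eigenvalues, so its reduction modulo $p$ has rank at least $n$, and again all $r_i=0$. The converses are clear. The last assertion follows because the multiplier $q$ is a unit away from $p$.
\end{proof}

\begin{prop}\label{prop-unfold}
For $\gamma\in\cV$,
\[ \vol\bigl(S_\gamma(\QQ)\backslash S_\gamma(\Af)\bigr)\int_{S_\gamma(\Af)\backslash H(\Af)}f(x^{-1}\gamma x)\,dx=\sum_{\gamma'}\frac{\vol H(\Zh)}{|\Gamma_{\gamma'}|},\]
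where $\gamma'$ runs over the $\GL_n(\ZZ)$-classes in $\cM$ that are $H^+$-conjugate to $\gamma$.
\end{prop}

\begin{proof}
Since $\ZZ$ is a principal ideal domain, $H(\Af)=H^+H(\Zh)$. Also $H^+\cap H(\Zh)=\GL_n(\ZZ)$. For $x\in H^+$ and $\gamma'=x^{-1}\gamma x$ it follows that
\[ S_\gamma(\QQ)\cap xH(\Zh)x^{-1}=x\Gamma_{\gamma'}x^{-1},\]
which is finite. So $S_\gamma(\QQ)$ is discrete in $H(\Af)$, and the left side of the proposition is the integral of $f(x^{-1}\gamma x)$ over $S_\gamma(\QQ)\backslash H(\Af)$.

Divide this space into $H(\Zh)$-orbits. They are indexed by $S_\gamma(\QQ)\backslash H^+/\GL_n(\ZZ)$, that is, by the $\GL_n(\ZZ)$-classes $\gamma'$ within the $H^+$-class of $\gamma$. The orbit indexed by $\gamma'$ has volume $\vol H(\Zh)/|\Gamma_{\gamma'}|$, and the integrand has the constant value $f(\gamma')$ on it. Now apply Lemma \ref{lem-cartan}.
\end{proof}

\section{Lattices at $p$}

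\subsection{}
Let $\bW=W(\bar k)$, with fraction field $\bK$ and Frobenius automorphism $\sigma$. We apply $\sigma$ to vectors and matrices entry by entry. Write $W_r\subset K_r$ for the fixed rings of $\sigma^r$ in $\bW\subset\bK$, so that $K_1=\QQ_p$ and $K_a=K$. Let $\cL$ be the set of $\bW$-lattices $\Lambda\subset\bK^{2n}$ whose $\omega_0$-dual is $p^m\Lambda$ for some $m\in\ZZ$.

\begin{lem}\label{lem-lang}
Let $r\ge1$.
\begin{enumerate}
\item Let $E$ be a $\ZZ_p$-algebra that is free of finite rank. For every unit $v$ of $E\otimes\bW$ there is a unit $c$ with $v\sigma^r(c)=c$.
\item The map $z\mapsto z\bW^{2n}$ is a bijection from $H(K_r)/H(W_r)$ to the set of $\Lambda\in\cL$ fixed by $\sigma^r$ and $\tau_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lang's theorem \cite{La} says that $c\mapsto c\,\sigma^r(c)^{-1}$ is surjective on the $\bar k$-points of a connected algebraic group over $\FF_{p^r}$. The unit group of $E/pE$ is open in an affine space, so (1) holds modulo $p$. Suppose $c^{-1}v\sigma^r(c)=1+p^jy$ with $j\ge1$. Solve $w-\sigma^r(w)\equiv y\pmod p$ coordinate by coordinate, and replace $c$ by $c(1+p^jw)$. This increases $j$, and (1) follows by completeness.

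In (2) only surjectivity needs proof. Since $p$ is odd, $\Lambda=\Lambda^-\oplus\Lambda^+$ is the sum of its $\tau_0$-eigenlattices. Write $\Lambda^-=Y\bW^n$. Apply (1) to the matrix algebra and $v=Y^{-1}\sigma^r(Y)$. Replacing $Y$ by $Yc$, we may assume $Y\in\GL_n(K_r)$. Duality gives $\Lambda^+=p^{-m}\,\tp Y^{-1}\bW^n$, so $z=\diag(Y,p^{-m}\,\tp Y^{-1})$ will do.
\end{proof}

\subsection{}\label{subsec-R}
Fix $\gamma\in\cV$. Let $R=\ZZ_p[\gamma,\gamma^*]$, and let $\bR=R\otimes\bW$, viewed as a commutative ring of matrices over $\bK$. On $\bR$ the adjoint $*$ agrees with conjugation by $\tau_0$.

By (V1), the ring $R$ is finite over $\ZZ_p$ and $\gamma+\gamma^*$ is a unit in it. Since $\gamma\gamma^*=q$, exactly one of $\gamma,\gamma^*$ is a unit in each local factor of $R$. So $1=e'+e''$ for complementary idempotents of $R$, exchanged by $*$, with $\gamma$ invertible in $Re'$ and $\gamma^*$ invertible in $Re''$. Put
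\[ \alpha_p=e'+pe'',\qquad \alpha_q=e'+qe'',\qquad u=\alpha_q^{-1}\gamma=\gamma e'+(\gamma^*)^{-1}e''.\]
The matrix $\alpha_p$ is a similitude of multiplier $p$. The element $u$ is a unit of $R$, and $u^*=u^{-1}$.

\begin{defn}\label{def-adm}
A matrix $P\in\Sp_{2n}(\bK)$ is \emph{admissible} if
\[ \text{(P1)}\quad u\,\sigma^a(P)=P,\qquad\qquad\text{(P2)}\quad \tau_0P\tau_0P^{-1}\in\bR .\]
For such a matrix put
\[ \delta=P^{-1}p\alpha_p^{-1}\sigma(P),\qquad S'_\delta(K)=\{y\in H(K):y^{-1}\delta\sigma(y)=\delta\}.\]
\end{defn}

By (P1), $\sigma^a(\delta)=\delta$. So $\delta\in G(K)$, and its multiplier is $p$.

In \cite[\S12.3]{GT2} the element $\delta$ is defined by the same formula and is interpreted as the Frobenius of the covariant Dieudonn\'e module. There $P$ (called $B$) satisfies (P1) and $\bar\tau(P)=\tau_0P\tau_0$, where $\bar\tau$ is a certain $K$-linear involution of $\bK$ that preserves $\bW$. The next lemma shows that all those choices of $\delta$ are included here, and that $\bar\tau$ is not needed to construct one.

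\begin{lem}\label{lem-adm}
Admissible matrices exist. If $P\in\Sp_{2n}(\bK)$ satisfies {\rm(P1)} and $\bar\tau(P)=\tau_0P\tau_0$ for some $K$-linear map $\bar\tau:\bK\to\bK$ preserving $\bW$, then $P$ is admissible.
\end{lem}

\begin{proof}
By Lemma \ref{lem-lang}(1) there is a unit $c\in\bR$ with $u\sigma^a(c)=c$. As $u^*=u^{-1}$, the unit $(c^*)^{-1}$ solves the same equation. So does $P_0=ce'+(c^*)^{-1}e''$. We have $P_0P_0^*=I$, so $P_0$ is symplectic. It is a unit of $\bR$, so (P2) holds.

For the second assertion, (P1) shows that $P_0^{-1}P$ has entries in $K$. Therefore $\bar\tau(P)=\bar\tau(P_0)P_0^{-1}P$, and
\[ \tau_0P\tau_0P^{-1}=\bar\tau(P_0)P_0^{-1}.\]
This lies in $\bR$, because $R$ consists of matrices over $\QQ_p$ and so $\bar\tau(\bR)\subset\bR$.
\end{proof}

\begin{prop}\label{prop-twist}
Let $P$ be admissible. Then $y\mapsto P^{-1}yP$ is an isomorphism $S_\gamma(\QQ_p)\to S'_\delta(K)$. If it is used to match the Haar measures, then
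\[ \int_{S_\gamma(\QQ_p)\backslash H(\QQ_p)}f_p(x^{-1}\gamma x)\,dx=\int_{S'_\delta(K)\backslash H(K)}\phi_p\bigl(z^{-1}\delta\sigma(z)\bigr)\,dz .\]
\end{prop}

\begin{proof}
Consider the operators
\[ \rho=u\sigma^a,\qquad \tau_1=P\tau_0P^{-1},\qquad \cF=p\alpha_p^{-1}\sigma=(pe'+e'')\sigma\]
on $\bK^{2n}$. In the basis $P$ they become $\sigma^a$, $\tau_0$ and $\delta\sigma$. Note that $\cF^a=\gamma^*\rho$. By Lemmas \ref{lem-lang}(2) and \ref{lem-cartan}, the maps $x\mapsto x\bW^{2n}$ and $z\mapsto Pz\bW^{2n}$ identify the supports of the two integrands, modulo $H(\ZZ_p)$ and $H(W)$, with the sets of $\Lambda\in\cL$ that satisfy, respectively,
\begin{align*}
\text{(i)}&\qquad \sigma\Lambda=\Lambda,\quad\tau_0\Lambda=\Lambda,\quad\gamma\Lambda\subset\Lambda;\\
\text{(ii)}&\qquad \rho\Lambda=\Lambda,\quad\tau_1\Lambda=\Lambda,\quad\cF\Lambda\subset\Lambda.
\end{align*}
We claim that these are the same set.

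By (P2), $\tau_0\tau_1$ lies in $\bR$. It is a unit there, since its inverse $\tau_1\tau_0$ is its conjugate by $\tau_0$. So conjugation by either involution exchanges $\gamma$ and $\gamma^*$. Consequently, a lattice that is stable under one of $\tau_0,\tau_1$ and one of $\gamma,\gamma^*$ is an $\bR$-module, and is then stable under all four.

If (i) holds, then $\Lambda$ is an $\bR$-module, and (ii) follows at once. If (ii) holds, then $\gamma^*\Lambda=\cF^a\Lambda\subset\Lambda$. So $\Lambda$ is an $\bR$-module fixed by $\tau_0$, and $\sigma^a\Lambda=u^{-1}\Lambda=\Lambda$. On $e''\Lambda$ we have $\cF=\sigma$, so $\sigma(e''\Lambda)\subset e''\Lambda$. Applying $\tau_0$ gives $\sigma(e'\Lambda)\subset e'\Lambda$. Thus $\Lambda=\sigma^a\Lambda\subset\sigma\Lambda\subset\Lambda$, and (i) holds. This proves the claim.

Now let $y\in G(\bK)$. We have $y\in S_\gamma(\QQ_p)$ if and only if $y$ commutes with $\sigma,\tau_0,\gamma$. We have $P^{-1}yP\in S'_\delta(K)$ if and only if $y$ commutes with $\rho,\tau_1,\cF$. In both cases $y$ commutes with $\gamma$, since $\gamma^*=\cF^a\rho^{-1}$. The operators $\rho,\tau_1,\cF$ differ from $\sigma^a,\tau_0,\sigma$ by invertible elements of $\bK[\gamma]$, so the two conditions agree.

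Each integral is therefore the sum of $1/\vol(\mathrm{Stab}\,\Lambda)$ over the orbits of the same group on the same set of lattices.
\end{proof}

\section{The counting formula}

\subsection{}\label{subsec-sums}
In the sums below, $A_0$ runs over the $\GL_n(\QQ)$-conjugacy classes of matrices satisfying (V1). For each $A_0$, the matrix $C$ runs over the solutions of (V2) and (V3), modulo the equivalence
\[ C\sim\lambda\,\tp XCX\qquad(\lambda\in\QQ_{>0},\ X\in\GL_n(\QQ),\ XA_0=A_0X).\]
Put $\gamma=\gamma(A_0,C)$, and let $\delta$ come from any admissible matrix $P$ for $\gamma$. We map $S_\gamma(\QQ)$ to $S'_\delta(K)$ by $y\mapsto P^{-1}yP$. With the functions and measures of \S\ref{subsec-test}, set
\[ I^p_\gamma=\int_{S_\gamma(\Af^p)\backslash H(\Af^p)}\chi^p(x^{-1}\gamma x)\,dx,\qquad
TI_\delta=\int_{S'_\delta(K)\backslash H(K)}\phi_p\bigl(z^{-1}\delta\sigma(z)\bigr)\,dz .\]

\begin{thm}\label{thm-main}
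Let $N$ be even and prime to $p$. The $n$-dimensional principally polarized ordinary Abelian varieties over $\FF_q$, with real structure and level $N$ structure, form finitely many isomorphism classes. For $N>2$ their number is
\begin{align}
&\sum_{A_0}\sum_C\frac{|\widehat H^1|}{\varphi(N)}\vol\bigl(S_\gamma(\QQ)\backslash S_\gamma(\Af)\bigr)\int_{S_\gamma(\Af)\backslash H(\Af)}\chi^p(x^{-1}\gamma x)f_p(x^{-1}\gamma x)\,dx\label{eqn-main1}\\
={}&\sum_{A_0}\sum_C\frac{|\widehat H^1|}{\varphi(N)}\vol\Bigl(S_\gamma(\QQ)\backslash\bigl(S_\gamma(\Af^p)\times S'_\delta(K)\bigr)\Bigr)\cdot I^p_\gamma\cdot TI_\delta .\label{eqn-main2}
\end{align}
For $N=2$ the same formulas count the classes with weights $1/|\mathrm{Aut}|$. Only finitely many terms are nonzero.
\end{thm}

\subsection{Proof}
Theorem \ref{thm-finite} gives finiteness, and shows that the number in question is $\mu$. By \eqref{eqn-conj}, the double sum runs once over the $H^+$-conjugacy classes in $\cV$. Summing Proposition \ref{prop-unfold} over these classes and using \eqref{eqn-vol}, we find that \eqref{eqn-main1} has finitely many nonzero terms and equals
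\[ |\widehat H^1|\cdot|\GL_n(\ZZ/N)|\sum_{\gamma\in\GL_n(\ZZ)\backslash\cM}\frac1{|\Gamma_\gamma|}.\]
This is $\mu$, by Lemma \ref{lem-H1} and Proposition \ref{prop-mass}.

The integral in \eqref{eqn-main1} is the product of $I^p_\gamma$ and an integral at $p$. Proposition \ref{prop-twist} replaces the latter by $TI_\delta$, and replaces $S_\gamma(\QQ_p)$ by $S'_\delta(K)$ in the volume. This gives \eqref{eqn-main2}, term by term.\qed

\subsection{Remark}
If a level structure is required to preserve $\omega$ only up to a unit of $\ZZ/N$, then $\cZ_N$ is replaced in Proposition \ref{prop-mass} by the centralizer of $\tau_0$ in $G(\ZZ/N)$. This group is $\varphi(N)$ times larger. With that convention the theorem holds without the factor $1/\varphi(N)$.

\appendix
\section{An example with $n=1$}\label{app}

\subsection{}
This appendix justifies the repairs listed in \S\ref{subsec-corrections}. It is not used in the proof. Take $n=1$, $q=25$ and $N=4$. An element of $\cM$ has $|A|<5$, $A\equiv1\pmod4$, and $BC=A^2-25$ with $B$ and $C$ divisible by $4$. So $A=-3$ and $C=-B=\pm4$, the sign being fixed by (V3). Thus $\cM$ has a single element $\gamma$, with $\Gamma_\gamma=\{\pm1\}$. Since $|\cZ_4|=8$, there are exactly $4$ isomorphism classes. Here $|\widehat H^1|=4$, and the quantity in Proposition \ref{prop-unfold} equals $2$.

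\subsection{}
We take the four points in order.

(1) Up to congruence alone, $|C|$ ranges over $\QQ_{>0}$ modulo squares. These infinitely many classes are all $H^+$-conjugate. They contribute the same positive amount, so that sum diverges.

(2) Without the factor $1/\varphi(4)$, formula \eqref{eqn-main1} would give $8$.

(3) In place of $f_p(x^{-1}\gamma x)$, the formula in \cite{GT2} has the value at $x^{-1}ux$ of the characteristic function of $G(\ZZ_p)$. Let $\pi\in\ZZ_5$ be the unit eigenvalue of $\gamma$. From $(\pi+1)(25/\pi+1)=20$ we see that $\pi+1$ has valuation $1$. The eigenvalues of $u$ are $\pi^{\pm1}$, so
\[ u=\frac{\pi+\pi^{-1}}2+t\begin{pmatrix}0&B\\C&0\end{pmatrix},\qquad t=\frac{\pi-\pi^{-1}}{2(\pi+3)} .\]
Since $(\pi+3)^2=-16$, the number $t$ has valuation $1$. The group $S_\gamma$ consists of scalars, and the matrices $x=\diag(5^j,1)$ represent the double cosets at $5$, all of equal volume. Now $x^{-1}\gamma x$ is integral only for $j=0$, whereas $x^{-1}ux\in G(\ZZ_5)$ for $j=-1,0,1$. The printed function therefore triples the answer.

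In the twisted integral, \cite{GT2} evaluates the characteristic function of $G(W)$ at $z^{-1}u_p\delta\sigma(z)$, where $u_p=P^{-1}\alpha_pP$. The multiplier of this element has valuation $2$, so that integrand is zero.

(4) For $N=2$ every object has the automorphism $-I$. Objects exist, for instance the one above with its level reduced to $2$. The weighted count is then smaller than the number of classes.

\end{document}
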